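\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cY}{\mathcal Y}
\newcommand{\E}{\mathrm E}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\RCF}{\mathcal R_{\mathrm{CF}}}
\allowdisplaybreaks

\begin{document}
\title{On the Capacity of Cloud Radio Access Networks with Oblivious Relaying and Correlated Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the uplink of a cloud radio access network whose relays do not know the users' codebooks. Estella Aguerri, Zaidi, Caire and Shamai showed that compress-and-forward with joint decompression and decoding achieves the capacity region when the relay outputs are independent given the inputs. We prove the same conclusion under a strictly weaker hypothesis, which compares the inputs with a latent variable that makes the outputs independent. It allows noise that is common to all relays, for any number of users and relays and all fronthaul capacities. Two further results need no exact structure in the channel. For almost every discrete memoryless channel, the scheme achieves the capacity region on a nonempty open set of fronthaul capacities at which the fronthaul is a bottleneck. For two relays with binary outputs, it achieves the sum capacity at all fronthaul capacities on an open set of channels containing every nondegenerate conditionally independent one. An example shows that the scheme is not optimal for all channels, so some hypothesis is necessary.
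\end{abstract}

\section{Introduction}

In the uplink of a cloud radio access network (CRAN), base stations do little more than digitize what they hear. Each sends a description over a fronthaul link of limited rate, and a central processor (CP) decodes all users. Keeping every base station informed of the codes in use is costly, which motivates \emph{oblivious} relaying. Sanderovich \emph{et al.}~\cite{SSSK} modeled it by letting the user draw a codebook at random and disclose the draw to the CP only. Simeone \emph{et al.}~\cite{SES} added a time-sharing sequence known to all terminals.

Estella Aguerri, Zaidi, Caire and Shamai~\cite[Theorem 1]{EZCS} found the capacity region of this model when the relay outputs are conditionally independent given the inputs. It is achieved by compress-and-forward with joint decompression and decoding (CF-JD), and the converse builds on the solution of the CEO problem under logarithmic loss~\cite{CW}. The later conclusive results that we know for this problem and its source coding relatives keep the hypothesis, possibly after conditioning on side information at the decoder~\cite{UEZ,Zaidi}. Arbitrary dependence can be handled for one rate-limited relay next to a direct link~\cite{SES}. For general channels there are inner and outer bounds~\cite[Theorems 2 and 3]{EZCS}.

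Conditional independence is fragile. It typically fails once two relays share some noise or interference, and the channels that satisfy it form a set of measure zero. It also cannot simply be dropped, because structured codes can cancel common noise~\cite{KM79,GDY}.

In this work, we show that CF-JD remains exactly optimal well outside that set.
\begin{itemize}
\item Theorem~\ref{th:class} gives the whole capacity region under a hypothesis that contains conditional independence as a special case. Corollary~\ref{cor:common} verifies it for an explicit family with common noise.
\item Theorem~\ref{th:generic} treats almost every channel, with arbitrary finite alphabets, when the fronthaul is large but still a bottleneck.
\item Theorem~\ref{th:binary} treats an open set of channels with two binary-output relays, at all fronthaul capacities.
\end{itemize}
All three follow from one outer bound, Theorem~\ref{th:outer}. Proposition~\ref{prop:KM} shows that the hypotheses of these theorems cannot be removed.

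The proofs use several known ideas. A variable that makes the observations independent, together with common randomness hidden from the decoder, appears in the outer bound of Wagner and Anantharam~\cite{WA}. For quadratic Gaussian source coding, choosing that variable to match the decoder's target leads to tight bounds~\cite{WTV,WCW}. We also use the telescoping identity of Csisz\'ar and K\"orner~\cite{CK}, in the manner of the auxiliary receiver approach~\cite{GN}, and comparisons of less-noisy type~\cite{KM77}. What we add is a way to show, for finite alphabets, that the hidden randomness brings no gain.

\subsection*{Outline and Notation}

Section~II describes the model. Section~III contains the results for general alphabets, and Section~IV the result for binary outputs. Proofs are in the appendices.

Logarithms are natural and $\|\cdot\|$ is the $\ell_1$ norm. The users are indexed by $\cL=\{1,\dots,L\}$ and the relays by $\cK=\{1,\dots,K\}$. We write $X=X_\cL$, $Y=Y_\cK$, $U=U_\cK$, $R_\cT=\sum_{l\in\cT}R_l$ and $C_\cS=\sum_{k\in\cS}C_k$. For a set $\cS$ of relays, $\cA$ always denotes $\cK\setminus\cS$. All alphabets are finite, and each input and output alphabet has at least two letters.

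\section{System Model}

\subsection{Formal Definitions}

The model is that of~\cite{EZCS}. The channel $W(y|x)$ is memoryless, and an i.i.d.\ time-sharing sequence $Q^n$ is known to all. Given $Q^n$, user $l$ draws a codebook $F_l$ of rate $R_l$ whose codewords are independent with law $\prod_ip(x_{l,i}|q_i)$. It sends the codeword of a uniform message $M_l$. Relay $k$ sends an index $J_k$ of rate $C_k$, which is a function of $(Y_k^n,Q^n)$. The CP estimates $M_\cL$ from $(J_\cK,F_\cL,Q^n)$. The capacity region $\mathcal C(C)$, where $C=(C_1,\dots,C_K)$, is the closure of the set of rates achievable with vanishing error probability. The input pmfs are subject to design.

\subsection{Some Useful Implications}

Given $Q^n$ alone, all the symbols $X_{l,i}$ are independent~\cite[Lemma 1]{EZCS}. By an \emph{input} we therefore mean a product pmf $p(x)=\prod_lp(x_l)$. An input and test channels $p(u_k|y_k)$ define
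\begin{align}
g_{\cS,\cT}&=I(X_\cT;U_\cA|X_{\cT^c})-I(Y_\cS;U_\cS|X,U_\cA)\nonumber\\
&=I(Y;U_\cA|X_{\cT^c})-I(Y;U|X).\label{eq:g}
\end{align}
For every channel, CF-JD achieves the region $\RCF(C)$ of nonnegative rates such that
\begin{equation}\label{eq:CF}
R_\cT\le C_\cS+\E_Q[g_{\cS,\cT}]\qquad\text{for all }\cS\subseteq\cK,\ \emptyset\ne\cT\subseteq\cL,
\end{equation}
for some input and test channels that may depend on $Q$~\cite[Theorem 2]{EZCS}. Under conditional independence this is the region of~\cite[Theorem 1]{EZCS}. The support lemma~\cite[Appendix C]{EK} bounds the auxiliary alphabets, so the set of pairs $(R,C)$ with $R\in\RCF(C)$ is closed and convex.

We work with supporting hyperplanes. Let $\mu\in[0,1]^L$ with $\max_l\mu_l=1$ be weights on the users, and let $\lambda\in[0,1]^K$ be prices on the links. Put $\bar\lambda=\max_k\lambda_k$. For $0\le\tau<1$ let $\cT_\tau=\{l:\mu_l>\tau\}$ and $\cS_\tau=\{k:\lambda_k>\tau\}$. Define
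\[
F_{\mu,\lambda}=\int_0^1g_{\cS_\tau,\cT_\tau}\,d\tau,\qquad h_\mu(C)=\max\{\mu\cdot R:R\in\RCF(C)\},
\]
and let $F^*_{\mu,\lambda}$ be the maximum of $F_{\mu,\lambda}$ over inputs and test channels.

\begin{lemma}\label{lem:dual}
We have $h_\mu(C)=\min_{\lambda\in[0,1]^K}[F^*_{\mu,\lambda}+\lambda\cdot C]$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:dual}.
\end{proof}

Thus $\mathcal C(C)=\RCF(C)$ as soon as all achievable rates satisfy $\mu\cdot R-\lambda\cdot C\le F^*_{\mu,\lambda}$ for all $\mu$ and $\lambda$.

\section{Discrete Memoryless Model}

\subsection{Capacity Region of a Larger Class of CRANs}

Fix an input. It determines $P_Y$ and the backward channel $P_{X|Y}$. A \emph{separator} is a variable $V$, specified by a channel $P_{V|Y}$, such that $Y_1,\dots,Y_K$ are independent given $V$. For example, $V=Y$ is always a separator.

A \emph{test pair} is any pair $(Y,Z)$ in which $Y$ has an arbitrary pmf on the support of $P_Y$. In expressions that involve a test pair, $X$ and $V$ are drawn from $Y$ through $P_{X|Y}$ and $P_{V|Y}$. The pair is \emph{local} if the pmf of $Y$ has the form $P_Y(y)\prod_jt_j(y_j)$ with $t_j\ge0$, and $Z-Y_k-Y$ is a Markov chain for some $k$.

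\begin{definition}\label{def:adm}
An input is \emph{admissible} if it has a separator $V$ with the following property. For each nonempty $\cT\subseteq\cL$ there is $\kappa_\cT\in[0,\infty]$ such that
\begin{align}
I(X_{\cT^c};Z)&\le I(V;Z)&&\text{for all test pairs},\label{eq:C1}\\
\kappa_\cT\,[I(V;Z)-I(X;Z)]&\le I(X_\cT;Z|X_{\cT^c})&&\text{for all test pairs},\label{eq:C2}\\
I(X_\cT;Z|X_{\cT^c})&\le\kappa_\cT\,I(Y;Z|X)&&\text{for all local test pairs}.\label{eq:C3}
\end{align}
For $\kappa_\cT=\infty$, \eqref{eq:C2} means $I(V;Z)\le I(X;Z)$ and \eqref{eq:C3} is void.
\end{definition}

\begin{theorem}\label{th:class}
If every input is admissible, then $\mathcal C(C)=\RCF(C)$ for all $C$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:class}.
\end{proof}

\begin{remark}
If the outputs are independent given $X$, take $P_{V|Y}=P_{X|Y}$ and $\kappa_\cT=\infty$. This recovers~\cite[Theorem 1]{EZCS}. For one user, \eqref{eq:C1} is trivial. With $\theta=\kappa/(1+\kappa)$, the other conditions say that $I(X;Z)\ge\theta I(V;Z)$ always, and $I(X;Z)\le\theta I(Y;Z)$ for local pairs. So the input must capture a larger fraction of any information about the separator than of any information supplied by one relay.
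\end{remark}

The next result shows that the class is strictly larger. In it, the relays observe one bit that is already corrupted by common noise.

\begin{corollary}\label{cor:common}
Let $W(y|x)=\sum_{v\in\{0,1\}}P(v|x)\prod_kW_k(y_k|v)$, where $W_k>0$ and $b_k^{-1}\le W_k(y_k|1)/W_k(y_k|0)\le b_k$. Put
\[
b=\prod_kb_k,\qquad \chi=\max_k\frac{(b_k-b_k^{-1})^2}{4},\qquad \delta=\max_xP(0|x)P(1|x).
\]
If $\delta\chi b^4\le1$, then $\mathcal C(C)=\RCF(C)$ for all $C$.
\end{corollary}
\begin{proof}
See Appendix~\ref{app:class}.
\end{proof}

These outputs are conditionally dependent whenever $\delta>0$ and two relays are informative. For example, let $K=2$ and let each $W_k$ be binary symmetric with crossover probability $q$. For $q=1/3$ the condition is $\delta\le1/144$. For $0.41\le q\le0.5$ it holds for \emph{every} $P(v|x)$.

\begin{remark}
The proof treats each input separately. If the users are restricted to time-share within a given set of inputs, only those inputs need be admissible. For instance, take one user with a uniform $\pm1$ input and $Y_k=XN_k$ for $k=1,2$, where the $\pm1$ noises are independent of $X$. If $0\le\E[N_1N_2]\le\E[N_1]\E[N_2]$, then passing $X$ through a suitable binary symmetric channel gives a separator. So $\kappa=\infty$ works on this whole range of negatively correlated noises.
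\end{remark}

\subsection{An Outer Bound for the General Model}

Fix an input and a separator. For a joint pmf $p(x)W(y|x)P(v|y)p(z)\prod_kp(u_k|y_k,z)$, let
\begin{equation}\label{eq:gamma}
\gamma_{\cS,\cT}=I(X;U)-I(V;U)+I(V;U_\cA)-I(X_{\cT^c};U_\cA)-\sum_{k\in\cS}I(Y_k;U_k|V,Z).
\end{equation}
Put $\Gamma_{\mu,\lambda}=\int_0^1\gamma_{\cS_\tau,\cT_\tau}d\tau$, and let $\bar F_{\mu,\lambda}(p,V)$ be its supremum over $p(z)$ and the test channels.

\begin{theorem}\label{th:outer}
For every channel, every $R\in\mathcal C(C)$ and all $\mu,\lambda$,
\[
\mu\cdot R-\lambda\cdot C\le\sup_p\,\inf_V\bar F_{\mu,\lambda}(p,V).
\]
The infimum is over the separators that satisfy \eqref{eq:C1} for all the sets $\cT_\tau$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:outer}.
\end{proof}

\begin{remark}
If $Z$ is constant, then $\gamma_{\cS,\cT}=g_{\cS,\cT}$. In general $Z$ is randomness shared by the relays and hidden from the CP. When $V$ contains $X$, the bound is close to that of~\cite{WA}. Allowing $V$ not to contain $X$ is essential for Theorem~\ref{th:binary}.
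\end{remark}

\subsection{Almost Every Channel with Large Fronthaul}

Call $W$ \emph{generic} if $W>0$ and, for each pair $x\ne x'$, the ratios $W(y|x)/W(y|x')$, $y\in\cY$, are pairwise distinct. Generic channels form an open set of full measure. Let
\[
m_\mu=\max_p\int_0^1I(X_{\cT_\tau};Y|X_{\cT_\tau^c})\,d\tau ,
\]
the largest value of $\mu\cdot R$ when the fronthaul is unlimited.

\begin{theorem}\label{th:generic}
For every generic channel there is $\epsilon>0$ with the following property. Whenever $h_\mu(C)\ge m_\mu-\epsilon$,
\[
\max\{\mu\cdot R:R\in\mathcal C(C)\}=h_\mu(C).
\]
In particular, $\mathcal C(C)=\RCF(C)$ if $\Delta(C):=\max_\mu[m_\mu-h_\mu(C)]\le\epsilon$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:generic}.
\end{proof}

\begin{remark}
The function $\Delta$ is continuous by Lemma~\ref{lem:dual}, positive at $C=0$, and zero for large $C$. So $\{C:0<\Delta(C)<\epsilon\}$ is nonempty and open. On this set the capacity region is known exactly, and it is strictly smaller than with unlimited fronthaul. The noise correlation may be arbitrarily strong. The boundary case, in which the CP loses nothing, is related to lossless function computation~\cite{HK}.
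\end{remark}

\subsection{On the Suboptimality of Compress-and-Forward}

The following is a version of the example of K\"orner and Marton~\cite{KM79}.

\begin{proposition}\label{prop:KM}
Let $L=1$, $K=2$ and $X\in\{0,1\}$. Let $Y_1$ be a uniform bit independent of $(X,N)$, and let $Y_2=Y_1\oplus N$, where $\Pr\{N=1|X=x\}=\frac12-(1+x)\eta$ and $0<\eta<\frac14$. There is $C$ at which the capacity equals its value for unlimited fronthaul, while CF-JD achieves strictly less.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:KM}.
\end{proof}

This channel is strictly positive, and it becomes conditionally independent as $\eta\to0$. So weak dependence alone does not make CF-JD optimal. By concavity in $C$ and Lemma~\ref{lem:dual}, a gap persists as the link capacities are increased up to the point where CF-JD saturates. Hence genericity cannot be dropped from Theorem~\ref{th:generic} either.

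\section{Two Relays with Binary Outputs}

With one-bit outputs at two relays, conditional independence can be relaxed in every direction.

\begin{theorem}\label{th:binary}
Let $K=2$ and $\cY_1=\cY_2=\{0,1\}$, with arbitrary $L$ and input alphabets. Let $W^0(y|x)=W^0_1(y_1|x)W^0_2(y_2|x)$ be strictly positive, and suppose that $x\mapsto W_k^0(1|x)$ is injective for $k=1,2$. Then $W^0$ has a neighborhood, in the set of all channels on these alphabets, on which CF-JD achieves the sum capacity for all $(C_1,C_2)$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:binary}.
\end{proof}

For one user this is the capacity. With a binary input, the set of channels with known capacity in~\cite{EZCS} has dimension four, and Theorem~\ref{th:binary} extends it to the full dimension six. Proposition~\ref{prop:KM} shows that injectivity cannot be omitted.

\section{Concluding Remarks}

Compress-and-forward is not optimal for all oblivious CRANs, but its optimality does not depend on exact conditional independence. We have not determined the capacity of the general model. We also leave open whether Theorem~\ref{th:binary} extends to larger output alphabets or more relays. The obstacle is that every separator may then reveal features of $Y$ about which $X$ says nothing, so that \eqref{eq:C2} fails for every positive $\kappa_\cT$. Theorem~\ref{th:generic} overcomes this by showing that nearly optimal test channels are rigid, which we can prove only for large fronthaul.

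\appendices

\section{Proof of Lemma~\ref{lem:dual}}\label{app:dual}

Since $\mu\cdot R-\lambda\cdot C=\int_0^1(R_{\cT_\tau}-C_{\cS_\tau})d\tau$, integrating \eqref{eq:CF} gives $h_\mu(C)\le F^*_{\mu,\lambda}+\lambda\cdot C$.

For the reverse inequality, $h_\mu$ is concave, nondecreasing and upper semicontinuous. Hence $h_\mu(C)=\inf_{\lambda\ge0}[h^*(\lambda)+\lambda\cdot C]$, where $h^*(\lambda)=\sup_{C'}[h_\mu(C')-\lambda\cdot C']$. Given $\lambda\ge0$, put $\lambda_k'=\min(\lambda_k,1)$. It suffices to show that $h^*(\lambda)\ge F^*_{\mu,\lambda'}$.

Take a maximizer of $F_{\mu,\lambda'}$. If $\lambda'_k=1$, then $k$ lies in every $\cS_\tau$, and by \eqref{eq:g} we may take $U_k$ constant. Up to a constant,
\[
g_{\cS,\cT}=H(U_\cA,X_{\cT^c})-\sum_{l\notin\cT}H(X_l)-\sum_{k\in\cA}H(U_k|Y_k).
\]
So $g$ is submodular in $\cS\cup\cT$. It is nondecreasing in $\cT$ and nonincreasing in $\cS$, and $g_{\emptyset,\emptyset}=0$.

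List the users and relays by decreasing $\mu_l$ and $\lambda'_k$. Call the successive increments of $g$ along this list $R_l$ and $-C'_k$. By the greedy theorem for submodular functions~\cite{Edmonds}, $R_\cT-C'_\cS\le g_{\cS,\cT}$ for all sets, with equality on initial segments of the list. (These are the successive decoding points of~\cite{ZXYC}.) Thus $R\in\RCF(C')$ and $\mu\cdot R-\lambda'\cdot C'=F^*_{\mu,\lambda'}$. Finally, $C_k'=0$ when $U_k$ is constant, so $\lambda\cdot C'=\lambda'\cdot C'$. \qed

\section{Proof of Theorem~\ref{th:outer}}\label{app:outer}

We first rewrite $g$. If $V$ is a separator, then $I(Y;U_\cA)=I(V;U_\cA)+\sum_{k\in\cA}I(Y_k;U_k|V)$. Using this for $\cA$ and for $\cK$ in \eqref{eq:g} gives
\begin{equation}\label{eq:gV}
g_{\cS,\cT}=[I(X;U)-I(V;U)]+[I(V;U_\cA)-I(X_{\cT^c};U_\cA)]-\sum_{k\in\cS}I(Y_k;U_k|V).
\end{equation}

Consider a sequence of codes with vanishing error, and write $J=J_\cK$. By Fano's inequality,
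\begin{align*}
nR_\cT&\le I(M_\cT;J|F_\cL,M_{\cT^c},Q^n)+o(n)\\
&\le H(J|X^n_{\cT^c},Q^n)-H(J|X^n,Q^n)+o(n)\\
&\le nC_\cS+H(J_\cA|X^n_{\cT^c},Q^n)-H(J|X^n,Q^n)+o(n).
\end{align*}
Fix $Q^n=q^n$. The last two entropies then form $g^{(n)}_{\cS,\cT}$, the quantity \eqref{eq:g} for the $n$-letter channel with $U=J$. The letters are independent, with inputs $p_i$. For each $i$, draw from $Y_i$ a separator $V_i$ of $p_i$ that satisfies \eqref{eq:C1}. Then \eqref{eq:gV} applies with $V^n$. Define
\[
\Xi_i=(X^{i-1},V_{i+1}^n),\qquad Z_i=(X^{i-1},Y^{i-1},V_{i+1}^n).
\]
Both are independent of $(X_i,Y_i,V_i)$. We treat the three parts of \eqref{eq:gV} in turn.

Telescoping $I(X^i,V_{i+1}^n;J)$ over $i$ gives
\[
I(X^n;J)-I(V^n;J)=\sum_i\big[I(X_i;J|\Xi_i)-I(V_i;J|\Xi_i)\big].
\]

In the same way, with $\Xi_i'=(X_{\cT^c}^{i-1},V_{i+1}^n)$,
\[
I(V^n;J_\cA)-I(X^n_{\cT^c};J_\cA)=\sum_i\big[I(V_i;J_\cA|\Xi'_i)-I(X_{\cT^c,i};J_\cA|\Xi'_i)\big].
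\]
Replacing $\Xi_i'$ by $\Xi_i$ increases the $i$th term by
\[
I(V_i;X_\cT^{i-1}|J_\cA,\Xi_i')-I(X_{\cT^c,i};X_\cT^{i-1}|J_\cA,\Xi_i').
\]
This is nonnegative by \eqref{eq:C1}, since $(Y_i,X_\cT^{i-1})$ is a test pair for each value of $(J_\cA,\Xi_i')$.

Finally, given $(Y_k^{i-1},V_i^n)$, the pair $(Y_{k,i},J_k)$ is independent of all the other variables with time index below $i$. Therefore
\[
I(Y_k^n;J_k|V^n)=\sum_iI(Y_{k,i};J_k|V^n,Y_k^{i-1})=\sum_iI(Y_{k,i};J_k|V_i,Z_i).
\]

The future outputs of different relays are independent given $V_{i+1}^n$. So, given $(X_i,Y_i,V_i,Z_i)$, the indices $J_k$ are independent, and the law of $J_k$ depends only on $(Y_{k,i},Z_i)$. For each value of $\Xi_i$, the three $i$th terms therefore form $\gamma_{\cS,\cT}$ for a pmf of the kind allowed in \eqref{eq:gamma}. This pmf does not depend on $(\cS,\cT)$. Hence
\[
\int_0^1g^{(n)}_{\cS_\tau,\cT_\tau}d\tau\le\sum_i\bar F_{\mu,\lambda}(p_i,V_i).
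\]
Choose each $V_i$ to nearly attain the infimum, average over $q^n$, and let $n\to\infty$. \qed

\section{Proofs of Theorem~\ref{th:class} and Corollary~\ref{cor:common}}\label{app:class}

\subsection{Two Properties of the Outer Bound}

Let $V$ satisfy \eqref{eq:C1}. For $k\in\cS$,
\begin{equation}\label{eq:mono}
\gamma_{\cS\setminus k,\cT}-\gamma_{\cS,\cT}=I(V;U_k|U_\cA)-I(X_{\cT^c};U_k|U_\cA)+I(Y_k;U_k|V,Z)\ge0 .
\end{equation}
So lowering prices cannot decrease $\Gamma$.

Each value of $Z$ gives ordinary test channels, and we write $\E_Z$ for the average over them. Since $Z$ is independent of $(X,V)$, we have $I(X;U|Z)=I(X;U)+I(X;Z|U)$, and likewise for the other terms of \eqref{eq:gV}. Thus
\[
\gamma_{\cS,\cT}=\E_Z[g_{\cS,\cT}]+[I(V;Z|U)-I(X;Z|U)]-[I(V;Z|U_\cA)-I(X_{\cT^c};Z|U_\cA)].
\]
The last bracket is nonnegative by \eqref{eq:C1}. For $\cS=\emptyset$ the two brackets together contribute $-I(X_\cT;Z|U,X_{\cT^c})$. Since $\cS_\tau=\emptyset$ for $\tau\ge\bar\lambda$,
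\begin{equation}\label{eq:star}
\Gamma_{\mu,\lambda}\le\E_Z[F_{\mu,\lambda}]+\bar\lambda\,[I(V;Z|U)-I(X;Z|U)]-\int_{\bar\lambda}^1I(X_{\cT_\tau};Z|U,X_{\cT_\tau^c})\,d\tau .
\end{equation}

\subsection{Proof of Theorem~\ref{th:class}}

By Lemma~\ref{lem:dual} and Theorem~\ref{th:outer}, it is enough to prove the following.

\begin{lemma}\label{lem:adm}
If an input $p$ and a separator $V$ satisfy \eqref{eq:C1}--\eqref{eq:C3} for all the sets $\cT_\tau$, then $\bar F_{\mu,\lambda}(p,V)\le F^*_{\mu,\lambda}$ for all $\lambda$.
\end{lemma}

\begin{proof}
If some $\kappa_{\cT_\tau}$ is infinite, the bracket in \eqref{eq:star} is nonpositive and we are done. Otherwise let $\lambda^\circ\in[0,1)$ solve
\[
\lambda^\circ=\int_{\lambda^\circ}^1\kappa_{\cT_\tau}d\tau,
\]
and put $\lambda_k'=\min(\lambda_k,\lambda^\circ)$. Then $\int_{\bar\lambda'}^1\kappa_{\cT_\tau}d\tau\ge\bar\lambda'$. By \eqref{eq:C2}, applied for each value of $U$, the integral in \eqref{eq:star} dominates the middle term at the prices $\lambda'$. Together with \eqref{eq:mono}, this gives
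\[
\Gamma_{\mu,\lambda}\le\Gamma_{\mu,\lambda'}\le\E_Z[F_{\mu,\lambda'}].
\]

Fix a value of $Z$ and a relay $k$ with $\lambda_k>\lambda^\circ$. By \eqref{eq:g}, replacing $U_k$ by a constant changes $F_{\mu,\lambda'}$ by
\[
\lambda^\circ I(Y;U_k|X,U_{\cK\setminus k})-\int_{\lambda^\circ}^1I(X_{\cT_\tau};U_k|X_{\cT_\tau^c},U_{\cK\setminus k})\,d\tau .
\]
Given $U_{\cK\setminus k}$, the pair $(Y,U_k)$ is local. So this change is nonnegative by \eqref{eq:C3}. Make all such $U_k$ constant, one at a time. Their prices then have no effect, and the resulting test channels satisfy $F_{\mu,\lambda'}=F_{\mu,\lambda}\le F^*_{\mu,\lambda}$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:common}}

We use the standard concavity test for less-noisy comparisons~\cite{vD}. Let $B$ be the output of a fixed channel from $Y$. Along a segment of pmfs $\pi(y)(1+\varepsilon f(y))$ with $\E_\pi f=0$, the second derivative of $H(B)$ at $\varepsilon=0$ is $-\Var_\pi(\E[f|B])$. By Jensen's inequality, a linear inequality among terms $I(B;Z)$ holds for all test pairs if the same inequality holds among the terms $\Var_\pi(\E[f|B])$ for all $\pi$ and $f$. For local pairs it suffices to take $\pi=P_Y\prod_jt_j$ and $f=f(Y_k)$.

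Fix an input, and let $V$ be the bit in the statement. It is a separator. The chain $X-V-Y$ holds under every $\pi$, which gives \eqref{eq:C1}. Write $s_x=P(1|x)$. Under $\pi$, the pmf of $(X,V)$ is proportional to $p(x)P(v|x)t^v$ for some $t\in[1/b,b]$. Let $\E[f|V]=aV+a'$, and put
\[
N=\E\Var(V|X),\qquad D_\cT=\E\Var\big(\E[V|X]\,\big|\,X_{\cT^c}\big).
\]
Then \eqref{eq:C2} and \eqref{eq:C3} follow, respectively, from
\begin{equation}\label{eq:local}
\kappa_\cT N\le D_\cT,\qquad a^2D_\cT\le\kappa_\cT\,\E\Var(f|X).
\end{equation}

Let $z_x=1-s_x+ts_x$. Let $\bar z$ be its mean under $p$, and let $\bar z(x_{\cT^c})$ be its conditional mean. Since $\E[V|X=x]=ts_x/z_x$, a direct computation gives
\[
N=\frac t{\bar z}\sum_xp(x)\frac{s_x(1-s_x)}{z_x},\qquad
D_\cT=\frac{t^2}{2\bar z}\sum_{x,\,x'_\cT}p(x)p(x'_\cT)\frac{(s_x-s_{x'})^2}{z_xz_{x'}\bar z(x_{\cT^c})},
\]
where $x'=(x'_\cT,x_{\cT^c})$. Every $z$ lies between $1$ and $t$. So, with $D^0_\cT$ the value of $D_\cT$ at $t=1$,
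\[
D_\cT\le b^2D_\cT^0,\qquad \delta D_\cT\ge b^{-2}D^0_\cT N .
\]
Take $\kappa_\cT=\chi b^2D^0_\cT$. The first inequality in \eqref{eq:local} follows from $\delta\chi b^4\le1$; it is trivial if $\delta=0$.

For the second, let $q_v$ be the law of $Y_k$ given $V=v$ under $\pi=P_Y\prod_jt_j$. The ratio $q_1/q_0$ has mean one under $q_0$ and lies in an interval $[r,b_k^2r]$. Its variance is therefore at most $(b_k^2r-1)(1-r)\le\chi$. The same holds with $0$ and $1$ exchanged. By the Cauchy--Schwarz inequality, $a^2\le\chi\Var(f|V=v)$ for both $v$. Hence $a^2\le\chi\,\E\Var(f|V)\le\chi\,\E\Var(f|X)$, and \eqref{eq:local} follows. \qed

\section{Proof of Theorem~\ref{th:generic}}\label{app:generic}

Let $w=\min W(y|x)$. The symbol $c$ denotes positive constants that may change from line to line. These constants, and those in $O(\cdot)$, depend only on $W$. We first show that there is $\lambda_0>0$ such that
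\begin{equation}\label{eq:goal}
\inf_V\bar F_{\mu,\lambda}(p,V)\le F^*_{\mu,\lambda}\qquad\text{for all }\mu,\ p\text{ and }\bar\lambda\le\lambda_0 .
\end{equation}
Write $F=F_{\mu,\lambda}$ and $\Phi=F_{\mu,0}$. By \eqref{eq:g},
\begin{equation}\label{eq:PhiF}
0\le\Phi-F\le\bar\lambda\log|\cY| .
\end{equation}

\subsection{Reduction to Nondegenerate Inputs}

Letting only a user of weight one transmit shows that $m_\mu\ge c_0$ for some $c_0>0$ independent of $\mu$. Put $\tau_0=c_0/(4\log|\cY|)$, and take $\lambda_0\le\tau_0$. Call $p$ \emph{active} if $\Phi\ge c_0/2$ at $U=Y$. If $p$ is not active, then \eqref{eq:mono} and \eqref{eq:PhiF} give $\bar F(p,Y)\le c_0/2\le F^*$. So assume that $p$ is active.

Then some set $\cT$ equals $\cT_\tau$ on a subinterval of $[\tau_0,1)$ of length at least $c$, and has $H(X_\cT)\ge c$. Hence there are $x\ne x'$ that agree outside $\cT$ and have $p(x),p(x')\ge c$. For a pmf $M$ on $\cY$, let $r(M)$ be the probability of $X=x$ given $X\in\{x,x'\}$ when $Y\sim M$. The conditioning event has probability at least $c$ for every $M$, so $r$ is $O(1)$-Lipschitz. By genericity, the values $r(\delta_y)$ at the point masses are at least $c$ apart.

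Conditioning on the indicator of $X\in\{x,x'\}$ and using Pinsker's inequality, we get for every test pair
\begin{equation}\label{eq:see}
\int_{\tau_0}^1I(X_{\cT_\tau};Z|X_{\cT_\tau^c})\,d\tau\ge c\min_a\E\big(r(P_{Y|Z})-a\big)^2 .
\end{equation}

\subsection{Test Channels as Measures}

Describe the test channel of relay $k$ by the law $\nu_k$ of the posterior $\pi_k=P_{Y_k|U_k}$. This is a probability measure on the simplex with barycenter $P_{Y_k}$. We allow all such measures; the finitely supported ones are dense. Let $\nu^0_k$ be the measure on the vertices, which corresponds to $U_k=Y_k$.

The ratio $P(u_\cA|x)/\prod_{k\in\cA}P(u_k)$ equals
\[
\sum_yW(y|x)\prod_{k\in\cA}\frac{\pi_k(y_k)}{P_{Y_k}(y_k)} .
\]
It is affine in each $\pi_k$ and lies in $[w,w^{-K}]$. The quantities $I(X;U)$, $I(X_{\cT^c};U_\cA)$ and $D(P_{U_\cA}\|\prod_kP_{U_k})$ are thus integrals, with respect to $\prod_k\nu_k$, of functions that are smooth on the closed simplices. Also $I(Y;U_\cA)=\sum_{k\in\cA}I(Y_k;U_k)-D(P_{U_\cA}\|\prod_kP_{U_k})$. Hence \eqref{eq:g} gives
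\begin{equation}\label{eq:rep}
F(\nu)=\int\phi_\lambda\,d\nu_1\cdots d\nu_K+\sum_k\lambda_k\int H(\pi_k)\,d\nu_k,
\end{equation}
where $\|\phi_\lambda\|_{C^2}=O(1)$ and $\|\phi_\lambda-\phi_0\|_{C^1}=O(\bar\lambda)$.

The joint law of the $\pi_k$ is within constant factors of $\prod_k\nu_k$. The joint posterior $M=P_{Y|U}$ is a Lipschitz function of the $\pi_k$, and it is within constant factors of $\prod_k\pi_k$. Let $e(\pi)$ be the distance from $\pi$ to the nearest vertex. Applying \eqref{eq:see} with $Z=Y$ for each value of $U$ gives
\begin{equation}\label{eq:lin}
\Phi(\nu^0)-\Phi(\nu)\ge c\,\E\big[1-\max_yM(y)\big]\ge c\sum_k\int e\,d\nu_k .
\end{equation}

We also need a simple fact. Suppose that $\nu'_k$ has barycenter $P_{Y_k}$ and is carried by one point close to each vertex. Let $d$ be the distance to this set of points. Then the Wasserstein distance satisfies
\begin{equation}\label{eq:wass}
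d_{\mathrm W}(\nu_k,\nu_k')=O\Big(\int d\;d\nu_k\Big).
\end{equation}
Indeed, moving each atom of $\nu_k$ to the nearest point shifts the barycenter by at most $\int d\,d\nu_k$, and the weights on the points are Lipschitz functions of the barycenter.

\subsection{Rigidity of Nearly Optimal Test Channels}

\begin{lemma}\label{lem:QG}
If $\lambda_0$ is small enough and $\bar\lambda\le\lambda_0$, there are pmfs $M_y$, $y\in\cY$, with $\|M_y-\delta_y\|=O(\lambda_0)$, such that all test channels satisfy
\[
F(\nu)\le F^*-c\,\E\min_y\|P_{Y|U}-M_y\|^2 .
\]
\end{lemma}

\begin{proof}
Let $\nu^*$ maximize $F$ for the given input. By \eqref{eq:PhiF} and \eqref{eq:lin},
\begin{equation}\label{eq:coarse}
F(\nu)\le F(\nu^*)-c\sum_k\int e\,d\nu_k+O(\lambda_0).
\end{equation}
With \eqref{eq:wass}, this gives $d_{\mathrm W}(\nu_k^*,\nu_k^0)=O(\lambda_0)$.

\emph{One relay.} Fix $k$. Let $\psi(\pi_k)$ be the integral of $\phi_\lambda$ over the other relays under $\nu^*$. Let $\psi_0(\pi_k)$ be that of $\phi_0$ under $\nu^0$. Then $\|\psi-\psi_0\|_{C^1}=O(\lambda_0)$.

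Let $\ell_0$ be the affine function that agrees with $\psi_0$ at the vertices. Apply \eqref{eq:lin} to the measure that has mass $w$ at $\pi$ and the rest at the vertices, with the other relays at $\nu^0$. This gives $\psi_0-\ell_0\le-c\,e$.

Let $\ell$ be an affine function that supports the concave envelope of $\psi+\lambda_kH$ at $P_{Y_k}$, and put $f_k=\psi+\lambda_kH-\ell$. Then $f_k\le0$, and $f_k$ vanishes on the support of $\nu_k^*$. Replacing $\nu_k^*$ alone by $\nu_k$ changes $F$ by $\int f_k\,d\nu_k$.

We have $\ell\ge\ell_0-O(\lambda_0)$ at the vertices and $\ell\le\ell_0+O(\lambda_0)$ at $P_{Y_k}$, whose entries are at least $w$. So $|\ell-\ell_0|=O(\lambda_0)$ everywhere, and
\begin{equation}\label{eq:far}
f_k\le-c\,e+O(\lambda_0).
\end{equation}
All zeros of $f_k$ are therefore within $O(\lambda_0)$ of the vertices. The barycenter condition forces a zero $\pi^*$ near each vertex $\delta_y$, $y\in\cY_k$. At $\pi^*$, the derivative of $\psi-\ell$ in each direction $\delta_{y'}-\delta_y$ is at most $-c_1$, for a constant $c_1>0$. This is because the same holds for $\psi_0-\ell_0$ at the vertex.

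We claim that for every $B$ there is $\rho>0$ such that, for small $\lambda_0$,
\begin{equation}\label{eq:near}
f_k(\pi)\le-B\|\pi-\pi^*\|^2\qquad\text{if }\|\pi-\pi^*\|\le\rho .
\end{equation}
If $\lambda_k=0$, then $\pi^*=\delta_y$ and $f_k$ decreases linearly away from it, so the claim holds. If $\lambda_k>0$, the maximum $\pi^*$ is interior. Stationarity gives $\pi^*(y')\le\exp(-c_1/\lambda_k)$ for $y'\ne y$, and
\[
f_k(\pi)\le O(\|\pi-\pi^*\|^2)-\lambda_kD(\pi\|\pi^*).
\]
The divergence is a sum of nonnegative terms $a\log(a/a^*)-a+a^*$, with $a=\pi(y')$ and $a^*=\pi^*(y')$. Consider such a term with $y'\ne y$, multiplied by $\lambda_k$.
\begin{itemize}
\item If $a\le\sqrt{a^*}$, it is at least $\frac12\lambda_k\exp(c_1/(2\lambda_k))\,(a-a^*)^2$.
\item If $a>\sqrt{a^*}$, it is at least $a(c_1/2-\lambda_k)\ge\frac{c_1}{4\rho}(a-a^*)^2$.
\end{itemize}
Both coefficients can be made arbitrarily large, which proves \eqref{eq:near}.

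In particular, there is exactly one zero $\pi^*_{k,y}$ near each vertex, and these zeros carry $\nu_k^*$. Let $d_k$ be the distance to this set. By \eqref{eq:far} and \eqref{eq:near}, for small $\lambda_0$,
\[
f_k\le-Bd_k^2\quad\text{if }d_k\le\rho,\qquad f_k\le-c_2d_k\quad\text{if }d_k>\rho,
\]
where $c_2>0$ does not depend on $B$.

\emph{All relays.} Put $\sigma_k=\int d_k\,d\nu_k$. Expand \eqref{eq:rep} multilinearly around $\nu^*$. The terms that involve two differences $\nu_j-\nu_j^*$ and $\nu_k-\nu_k^*$ are $O(\sigma_j\sigma_k)$, by \eqref{eq:wass} and the bound on the mixed derivatives of $\phi_\lambda$. Therefore
\[
F(\nu)-F(\nu^*)\le\sum_k\Big[\int f_k\,d\nu_k+B_0\sigma_k^2\Big],
\]
where $B_0$ depends only on $W$. Choose $B=4B_0$, and note that
\[
\sigma_k^2\le2\int_{d_k\le\rho}d_k^2\,d\nu_k+2\sigma_k\int_{d_k>\rho}d_k\,d\nu_k .
\]
If every $\sigma_k\le c_2/(4B_0)$, it follows that $F(\nu)\le F(\nu^*)-c\sum_k\int d_k^2\,d\nu_k$. Otherwise the same bound follows from \eqref{eq:coarse} for small $\lambda_0$, since $d_k\le2$ and $d_k=e+O(\lambda_0)$.

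Finally, for $y\in\cY$ let $M_y$ be the joint posterior that corresponds to $(\pi^*_{1,y_1},\dots,\pi^*_{K,y_K})$. Then $\E\min_y\|P_{Y|U}-M_y\|^2=O(\sum_k\int d_k^2\,d\nu_k)$, and $F(\nu^*)\le F^*$.
\end{proof}

\subsection{Proof of \eqref{eq:goal}}

For $\omega\in\cY$, let $q_\omega$ be the product pmf whose $k$th factor is $(1-\eta)\delta_{\omega_k}+\eta\cdot\text{uniform}$. For a small fixed $\eta>0$ these pmfs form a basis close to the standard one. So $W(\cdot|x)=\sum_\omega a_x(\omega)q_\omega$ with $a_x>0$. Define a separator $V$, with values $(x,\omega)$, by the joint pmf $p(x)a_x(\omega)q_\omega(y)$.

Its first component has the same joint law with $Y$ as $X$ has, so \eqref{eq:C1} holds. The ratios $P(v|y)/P(v|y')$ are $O(1)$. Bounding divergence by chi-square distance gives $I(V;Z)=O(\E\|P_{Y|Z}-\bar M\|^2)$ for every test pair and every pmf $\bar M$.

Now take any pmf as in \eqref{eq:gamma}. Put $M=P_{Y|U,Z}$ and $d(M)=\min_y\|M-M_y\|$. Combine \eqref{eq:star}, Lemma~\ref{lem:QG} for each value of $Z$, and \eqref{eq:see} for each value of $U$. For some function $a(U)$ and any function $\bar M(U)$,
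\begin{equation}\label{eq:final}
\Gamma\le F^*-c\,\E\,d(M)^2-c\,\E\big(r(M)-a(U)\big)^2+O(\lambda_0)\,\E\|M-\bar M(U)\|^2 .
\end{equation}
Let $\bar M(U)$ be the $M_y$ for which $r(M_y)$ is closest to $a(U)$. Let $M'$ be the $M_y$ closest to $M$. If $M'\ne\bar M(U)$, then for small $\lambda_0$,
\[
c\le|r(M')-r(\bar M(U))|\le2|r(M')-a(U)|\le O(d(M))+2|r(M)-a(U)| .
\]
In either case $\|M-\bar M(U)\|=O(d(M)+|r(M)-a(U)|)$. So the last term of \eqref{eq:final} is absorbed when $\lambda_0$ is small. This proves \eqref{eq:goal}.

\subsection{From Prices to Link Capacities}

Let $\bar\lambda\ge\lambda_0$. We claim that no maximizer $(p,\nu)$ of $F_{\mu,\lambda}$ has $\Phi=m_\mu$. If one did, $p$ would be active and \eqref{eq:lin} would give $\nu=\nu^0$. For a relay with $\lambda_k>0$, move each atom $\delta_y$ to $(1-\alpha)\delta_y+\alpha P_{Y_k}$. In \eqref{eq:rep} this loses $O(\alpha)$ and gains at least $c\lambda_k\alpha\log(1/\alpha)$, a contradiction for small $\alpha$.

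The tuples $(\mu,\lambda,p,\nu)$ with $\bar\lambda\ge\lambda_0$ and $(p,\nu)$ a maximizer form a compact set in the weak topology. So there is $\epsilon>0$ such that $\Phi\le m_\mu-2\epsilon$ on this set.

Suppose that $h_\mu(C)\ge m_\mu-\epsilon$. Let $\lambda$ attain the minimum in Lemma~\ref{lem:dual}, and let $R$ and a pmf in \eqref{eq:CF} attain $h_\mu(C)$. Then $F^*=\mu\cdot R-\lambda\cdot C\le\E_Q[F]$, so every value of $Q$ of positive probability gives a maximizer. The constraints with $\cS=\emptyset$ give $\E_Q[\Phi]\ge\mu\cdot R\ge m_\mu-\epsilon$. Hence $\bar\lambda<\lambda_0$. By \eqref{eq:goal} and Theorem~\ref{th:outer}, every $R'\in\mathcal C(C)$ has $\mu\cdot R'\le F^*+\lambda\cdot C=h_\mu(C)$. \qed

\section{Proof of Proposition~\ref{prop:KM}}\label{app:KM}

With unlimited fronthaul the capacity is $m=\max_pI(X;N)>0$. It is attained by a unique input $p^*$, under which $h:=H(N)<\log2$. Take $C_1=C_2$ strictly between $h$ and $(h+\log2)/2$.

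Under $p^*$, and without knowledge of the codebook, $N^n$ is i.i.d. Both relays send the syndrome of their output under the same linear code, as in~\cite{KM79}. The CP recovers $N^n$ with vanishing error and then decodes the message. So the capacity is $m$.

Suppose that $m\in\RCF(C)$. The constraint with $\cS=\emptyset$ forces, for each $Q=q$, the input $p^*$ and $I(X;Y|U)=0$. So $N$ is constant on the support of every posterior $P_{Y|U}$. This support is a rectangle because $W>0$, and hence it is a single point. The constraint with $\cS=\cK$ then gives $C_1+C_2\ge m+H(Y|X)=h+\log2$, a contradiction. As $\RCF(C)$ is closed, its maximum is below $m$. \qed

\section{Proof of Theorem~\ref{th:binary}}\label{app:binary}

Take all $\mu_l=1$, so that $\cT_\tau=\cL$ and \eqref{eq:C1} is trivial. Restrict to a neighborhood of $W^0$ on which $W\ge w>0$, and on which $I(X;Y_k)\ge\iota>0$ for $k=1,2$ under the uniform input. Put $\beta=\iota/\log8$. We show that every input has a separator with $\bar F\le F^*$ for all $\lambda$. The result then follows from Theorem~\ref{th:outer} and Lemma~\ref{lem:dual}.

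Let $x_1$ and $x_2$ be the two most likely values of $X$, in that order. We use the following consequence of convexity. If $P_{X|Y}$ is a mixture that gives weight $1-\theta$ to a constant channel, then $I(X;Z)\le\theta I(Y;Z)$ for all test pairs.

\emph{Case 1: $p(x_1)>1-\beta w$.} Then $P(x_1|y)\ge1-\beta$ for all $y$. Take $V=Y$, and let $\lambda_k$ be the smaller price. By \eqref{eq:gamma},
\[
\Gamma\le I(X;U)-\lambda_kI(Y;U)\le(\beta-\lambda_k)^+\log4 .
\]
If $\lambda_k\ge\beta$, this is $0\le F^*$. Otherwise use the uniform input, with $U_k=Y_k$ and the other relay silent. This gives $F^*\ge\iota-\beta\log2=\beta\log4\ge\Gamma$.

\emph{Case 2: $p(x_1)\le1-\beta w$.} Now $p(x_1)$ and $p(x_2)$ are bounded below, uniformly in $p$. Put $x^*=x_1$ for $x\ne x_1$, and $x_1^*=x_2$. Consider the $2\times2$ matrix $(1-s)W(\cdot|x)+sW(\cdot|x^*)$. For $W=W^0$ its determinant is
\[
s(1-s)\prod_{k=1}^2\big[W_k^0(1|x)-W_k^0(1|x^*)\big],
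\]
which has a simple root at $s=0$. So for $W$ near $W^0$ there is a small root $s_x$, possibly negative. The corresponding matrix $q_x$ is a strictly positive product pmf. Let $s$ be the largest $|s_x|$ over all possible pairs $(x,x^*)$. It tends to zero as $W\to W^0$.

Define weights $P(v)$ by the linear system
\[
\sum_vP(v)\big[(1-s_v)\delta_v+s_v\delta_{v^*}\big]=p .
\]
Its matrix is the identity plus $O(s)$, and $P(v)=p(v)/(1-s_v)$ for $v\notin\{x_1,x_2\}$. Hence $P(v)=p(v)(1+O(s))$ for all $v$, uniformly in $p$. The weights sum to one, and $\sum_vP(v)q_v=P_Y$. So the joint pmf $P(v)q_v(y)$ defines a separator $V$.

For $\pi$ and $f$ as in the concavity test of Appendix~\ref{app:class}, put
\[
a_x=\sum_y\frac{\pi(y)f(y)W(y|x)}{P_Y(y)},\qquad b_x=\sum_y\frac{\pi(y)W(y|x)}{P_Y(y)}\in[w,1/w].
\]
Then $\Var_\pi(\E[f|X])=\sum_xp(x)a_x^2/b_x$, while
\begin{align*}
\Var_\pi(\E[f|V])&=\sum_vP(v)\frac{\big((1-s_v)a_v+s_va_{v^*}\big)^2}{(1-s_v)b_v+s_vb_{v^*}}\\
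&\le(1+O(s))\Var_\pi(\E[f|X])+O(s)(a_{x_1}^2+a_{x_2}^2).
\end{align*}
The last term is $O(s)\Var_\pi(\E[f|X])$, because $p(x_1)$ and $p(x_2)$ are bounded below. Thus $I(V;Z)\le(1+O(s))I(X;Z)$ for all test pairs. On a small enough neighborhood, \eqref{eq:C2} therefore holds with $\kappa_\cL=1/w$.

Also $P(x|y)\ge w\,p(x)$, so $I(X;Z)\le(1-w)I(Y;Z)$. This gives \eqref{eq:C3} with the same $\kappa_\cL$. Lemma~\ref{lem:adm} completes the proof. \qed

\end{document}
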